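# Deterministic Time and I/O Optimality for Three-Dimensional Convex Hulls, Voronoi Diagrams and Segment Intersection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give deterministic cache-oblivious algorithms, optimal in both time and I/Os, for three-dimensional convex hulls, planar Voronoi diagrams, and reporting the intersections of $N$ line segments. The previous optimal cache-oblivious algorithms for these problems are randomized. For segment intersection, to our knowledge, no I/O-optimal deterministic algorithm was known even when the cache parameters are given; the question goes back to Arge, Vengroff and Vitter [ESA, 1995]. We also compute a three-dimensional hull with $H$ vertices in $O(N\log H)$ time and within an inverse Ackermann-like term of the optimal I/O bound. That term matches the planar lower bound of Afshani, Brodal and Sitchinava [ICALP, 2026], and randomization removes it. All the results rest on one new tool, an optimal deterministic cache-oblivious analogue of multiway distribution in any fixed dimension.

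## 1 Introduction

We study whether a single deterministic algorithm for a geometric problem can be optimal in running time and on every level of a memory hierarchy. Afshani, Brodal and Sitchinava [1] showed that this is impossible for the output-sensitive planar convex hull problem: optimal time forces an inverse Ackermann-like number of passes over the data. In the plane their obstruction concerns only output-sensitivity, since sorting and scanning is optimal in the worst case.

For problems that do not reduce to sorting, even the worst case was unresolved. Three-dimensional hulls, Voronoi diagrams and segment intersection are the standard examples. We show that all three have deterministic, simultaneously optimal algorithms. We also show that output-sensitivity costs no more in three dimensions than in two.

**Models of computation.** In the *external memory (EM)* model [2], data moves in blocks of $B$ words between a disk and a cache of $M$ words, and each transfer is an *I/O*. A *cache-oblivious (CO)* algorithm [16] does not know $M$ or $B$, and is analyzed with an optimal replacement policy. We write $n=N/B$, $m=M/B$, and

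$$\mathrm{Distr}(N,k)=n\max\{1,\log_m k\},\qquad \mathrm{Sort}(N)=\mathrm{Distr}(N,n).$$

Time is measured on the real RAM. CO bounds use the usual *tall cache* assumption $M\ge B^{1+\gamma}$, for an arbitrary fixed $\gamma>0$. Inputs are in general position, as specified in Sections 4 and 5.

**Prior results on hulls and segment intersection.** In internal memory, the three-dimensional hull takes $O(N\log H)$ deterministic time [8, 11]. The $K$ intersections of $N$ segments take $O(N\log N+K)$ time [6, 10]. Goodrich et al. [17] and Crauser et al. [13] gave I/O-optimal hull algorithms based on geometric sampling, which need to know $M$ and $B$. Kumar and Ramos [18] gave an optimal randomized CO algorithm.

For segments, Arge, Vengroff and Vitter [5] obtained $O((n+K/B)\log_m n)$ I/Os deterministically. They left open the bound $O(\mathrm{Sort}(N)+K/B)$, which is optimal [3]. It was attained with randomization by Crauser et al. [13], and cache-obliviously with randomization by Chan and Chen [9]. Arge, Mølhave and Zeh [4] attained it in the red-blue special case.

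**Table 1.** Earlier and new bounds. $O_E$ marks an expected bound, and $\alpha_s$ is defined in Section 2.1.

| Problem | Model | Time | I/Os | Notes |
|---|---|---|---|---|
| 3D hull, Voronoi | CO | $O_E(N\log N)$ | $O_E(\mathrm{Sort}(N))$ | [9, 18] |
| 3D hull, Voronoi | CO | $O(N\log N)$ | $O(\mathrm{Sort}(N))$ | new |
| Segments | EM | – | $O((n+K/B)\log_m n)$ | [5] |
| Segments | EM/CO | $O_E(N\log N+K)$ | $O_E(\mathrm{Sort}(N)+K/B)$ | [9, 13] |
| Segments | CO | $O(N\log N+K)$ | $O(\mathrm{Sort}(N)+K/B)$ | new |
| 2D hull | CO | $O(N\log sH)$ | $O(\mathrm{Distr}(N,sH)+n\,\alpha_s(\min\{H,m\}))$ | [1] |
| 3D hull | CO | $O(N\log sH)$ | $O(\mathrm{Distr}(N,sH)+n\,\alpha_s(\min\{H,m\}))$ | new |
| 3D hull | CO | $O(N\log H)$ | $O_E(\mathrm{Distr}(N,H))$ | new, randomized |

**Our contributions.** Table 1 lists the results. The main ones are the deterministic algorithms for hulls and Voronoi diagrams (Theorem 12) and for segment intersection (Theorem 14). Both use linear space. When $M$ and $B$ are known, the segment bound holds without a tall cache (Theorem 15). Theorem 18 extends the whole planar trade-off of [1] to three dimensions, and Theorem 19 gives its randomized counterpart. We make no attempt to optimize the constants, which are large.

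**Summary of our approach.** The main tool (Section 3) permutes $N$ points of $\mathbb R^D$ into $k^{O(1)}$ buckets so that every hyperplane crosses buckets holding at most $N/k$ points. Up to a term polynomial in $k$, it costs as much as distributing $N$ numbers into $k$ buckets. The output is a relaxed form of Matoušek's simplicial partition [20].

The usual construction computes an accurate sample and then partitions by it. Computing that sample is itself a partitioning problem, of higher accuracy. Without knowledge of $M$, this loses a constant factor at each of about $\log\log k$ recursive scales.

We instead square the accuracy with exactly two recursive passes, as the distribution sort of Frigo et al. [16] does for numbers. The two passes work on separate chunks and produce too many buckets. We merge buckets from different chunks by treating their bounding polytopes as points in a higher dimension. There are few buckets, so a slow algorithm suffices for this step.

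The tool gives deterministic sampling and batched classification. We combine these with planar separators, an idea used for hulls by Dehne et al. [15], to keep the total size of the subproblems nearly unchanged (Sections 4 and 5). The output-sensitive algorithm (Section 6) follows [1] in letting the vertices found so far set the fan-out.

## 2 Preliminaries

We write $\mathrm{poly}(k)$ for $k^{O(1)}$ and put $\beta=\gamma/(1+\gamma)$. A tall cache gives $B\le M^{1-\beta}$, $B\le m^{1/\gamma}$ and $\log m=\Theta(\log M)$. It also gives $x^\beta=O(x/B)$ for $x=\Omega(M)$, and $\mathrm{Distr}(N,N)=O(\mathrm{Sort}(N))$. Sorting takes $O(N\log N)$ time and $O(\mathrm{Sort}(N))$ I/Os cache-obliviously [7, 16].

Let $\varepsilon>0$ be a sufficiently small constant. Work space is kept on a stack, so a linear-space call on at most $\varepsilon M$ items runs inside the cache. We may assume that $m$ exceeds any fixed constant. Otherwise $M=O(1)$, and the I/O bounds follow from the time bounds.

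A routine on $N$ items is a **$k$-pass** if it uses

- $O(N\log k+\mathrm{poly}(k))$ time,
- $O(N+\mathrm{poly}(k))$ space, and
- $O(\mathrm{Distr}(N,k)+\mathrm{poly}(k))$ I/Os.

In particular, a $\mathrm{poly}(k)$-pass is a $k$-pass.

A **test** is a Boolean function of the signs of a bounded number of affine functions on $\mathbb R^D$, where $D$ is a constant. This covers any property, given by a fixed first-order formula over the reals, of an object described by $O(1)$ numbers. To see this, eliminate the quantifiers and map each object to the vector of its monomials of bounded degree.

Standard bounds on hyperplane arrangements give two properties of tests. First, tests select only $\mathrm{poly}(U)$ subsets of $U$ points, and these can be listed in polynomial time. Second, $L$ tests have only $\mathrm{poly}(L)$ outcome vectors. We also use the following known results.

**Fact 1** (Matoušek [21]). *Given $U$ points of total weight $W$ and $k\ge2$, one can compute in $\mathrm{poly}(Uk)$ time a reweighted subset of $O(k^3)$ points, of total weight $W$, such that the weight satisfying any test changes by at most $W/k$.*

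**Fact 2** (Lipton and Tarjan [19]). *In a planar graph with $V$ vertices, one can find in polynomial time $O(V/\sqrt t)$ vertices whose removal leaves components with at most $t$ vertices each.*

### 2.1 Ackermann-like Functions

We use the hierarchy of [1]. Let $A_0(x)=x$ and $A_1(x)=2^x$. For $i\ge1$, let $A_{i+1}(x)=A_i^{(x+1)}(x)$, where the superscript denotes iteration. Let $\alpha_s(x)$ be the least $i$ with $A_i(s)\ge x$.

### 2.2 A Recurrence

**Lemma 3.** *Fix $0<\delta<1$ and a sufficiently large constant $x_0$. Let each node $v$ of a tree carry numbers $x_v>0$ and $K_v\ge0$, with values $x$ and $K$ at the root. Suppose each internal node has $x_v\ge x_0$ and, with $h=\lfloor x_v^\delta\rfloor$, its children $w$ satisfy*

$$x_w\le \frac{x_v}{h},\qquad \sum_w K_w\le K_v,\qquad y_v:=\sum_w x_w\le\Big(1+\frac1h\Big)x_v+\frac{K_v}{\sqrt{x_v}}.$$

*Then, summing over internal nodes, $\sum_v x_v\log x_v=O(x\log x+K)$ and $\sum_v K_v/\sqrt{x_v}=O(K)$.*

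*Proof.* The internal nodes with $2^j\le x_v<2^{j+1}$ form an antichain, so their values $K_v$ sum to at most $K$. Hence $\sum_v K_v\log x_v/\sqrt{x_v}=O(K)$, which implies the second bound.

Let $\Phi(v)=x_v\log x_v$ for internal nodes and $\Phi(v)=0$ for leaves. For an internal node $v$,

$$\sum_w\Phi(w)\le y_v(\log x_v-\log h)\le\Big(1-\frac\delta2\Big)\Phi(v)+\frac{K_v\log x_v}{\sqrt{x_v}}.$$

Summing over $v$ gives $\frac\delta2\sum_v\Phi(v)\le\Phi(\text{root})+O(K)$. ∎

**Corollary 4.** *Consider a linear-space recursive algorithm whose calls satisfy Lemma 3, where $x_v=N_v$ is the input size and the subtree of $v$ writes $O(K_v)$ words to a sequential output. Suppose that leaves have constant size and that an internal call has at most $N_v^\beta$ children. Suppose also that, outside its children, it uses $O(N_v\log N_v+y_v)$ time and $O(\mathrm{Sort}(N_v)+y_v/B+N_v^\beta)$ I/Os. Then the algorithm uses $O(N\log N+K)$ time and $O(\mathrm{Sort}(N)+K/B)$ I/Os.*

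*Proof.* The time bound is immediate from Lemma 3. A maximal call with $N_v\le\varepsilon M$ runs in the cache and costs $O(1+(N_v+K_v)/B)$ I/Os. Apart from its output, we charge this to its parent. A call with $N_v>\varepsilon M$ then costs

$$O\Big(\frac{N_v\log N_v}{B\log m}+\frac{K_v}{B\sqrt{N_v}}\Big)$$

I/Os, and Lemma 3 sums these terms. ∎

## 3 Geometric Distribution

An affine function *crosses* a convex set if it takes both a positive and a negative value on it. Simplices may have any dimension. On a relatively open simplex that it does not cross, an affine function has constant sign.

**Definition 5.** A *$k$-distribution* of an array of $N$ points in $\mathbb R^D$ is a permutation of the array into contiguous *buckets*. Each bucket comes with a relatively open simplex that contains it. Every affine function must cross the simplices of buckets of total size at most $N/k$.

Points may coincide and may carry $O(1)$ words of satellite data.

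**Theorem 6.** *For fixed $D$ and any $k\ge2$, a $k$-distribution with $\mathrm{poly}(k)$ buckets can be computed by a deterministic cache-oblivious $k$-pass.*

### 3.1 A Slow Algorithm

**Lemma 7.** *Given $U$ points of total weight $W$ and $k\ge 2$, one can compute $\mathrm{poly}(k)$ relatively open simplices and label each point with one that contains it, so that every affine function crosses the labels of weight at most $W/k$. This takes $\mathrm{poly}(k)\,U$ time and $\mathrm{poly}(k)(1+U/B)$ I/Os, without a tall cache. Each simplex is determined by $O(1)$ of the points.*

*Proof.* Put $k'=(D+1)^2k$. We first find a subset $R$ of $\mathrm{poly}(k)$ points that meets every test of weight more than $W/k'$. We use the merge-and-reduce method of [21] on a copy of the array.

In round $i=1,2,\dots$, let $b_i=C(k'i^2)^3$ for a large constant $C$. Cut the array into chunks of between $b_i$ and $2b_i$ points, and apply Fact 1 to each with parameter $4k'i^2$. This at least halves the array. Once fewer than $b_i$ points remain, apply Fact 1 a last time, with parameter $2k'$, to get $R$. The errors sum to less than $W/k'$.

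Round $i$ handles $U_i\le U/2^{i-1}$ points, and one chunk takes $\tau=\mathrm{poly}(ki)$ time and space. If $\tau\le B$, the work space is $O(1)$ blocks and the round is a scan. Otherwise the round has at most $U_i\tau\le U_i\tau^2/B$ steps. So it costs $O(1+U_i\tau^2/B)$ I/Os. The term 1 matters only when $U_i,\tau\le B$. Those rounds are consecutive and touch the same $O(1)$ blocks. Summing over the rounds gives the stated bounds.

Next, use the largest absolute coordinate to choose a simplex that contains all points in its interior, and add its corners to $R$. Let $\mathcal G$ be the set of hyperplanes spanned by $R$. The *candidates* are the relatively open simplices that are spanned by vertices of the arrangement of $\mathcal G$ and are crossed by no member of $\mathcal G$. There are $\mathrm{poly}(k)$ of them. Every input point lies in a bounded face of the arrangement, so by Carathéodory's theorem it lies in a candidate. One scan per candidate labels all points.

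Now fix an affine function $f$. Consider the cone of affine functions $g$ such that, for all $q\in R$,

$$f(q)\ge0\Rightarrow g(q)\ge0,\qquad f(q)\le0\Rightarrow g(q)\le0.$$

This cone is pointed, because $R$ affinely spans $\mathbb R^D$. So $f$ is a nonnegative combination of at most $D+1$ extreme rays $g_j$. Each $g_j$ vanishes on $D$ affinely independent points of $R$, and thus defines a member of $\mathcal G$.

No point of $R$ satisfies a test $g_j>0>g_{j'}$. The points satisfying some such test therefore weigh at most $(D+1)^2W/k'=W/k$. At any other point, the $g_j$ are all nonnegative or all nonpositive. The same holds throughout the label of that point, so $f$ does not cross the label. ∎

### 3.2 Merging Groups

**Lemma 8.** *Let an array of $N$ points be divided into $U$ contiguous groups, each given with a containing polytope that has at most $\ell=O(1)$ vertices. Suppose every affine function crosses the polytopes of groups of total size at most $N/(2k)$. Then a $k$-distribution with at most $k^a$ buckets can be computed in $O(N+k^cU)$ time and $O(N/B+k^c(1+U/B))$ I/Os, where $a$ and $c$ are constants. Each of its simplices is determined by $O(1)$ input points.*

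*Proof.* Represent each group by the point $(v_1,\dots,v_\ell)\in\mathbb R^{\ell D}$ that lists the vertices of its polytope, with repetitions if needed. Weight this point by the size of the group, and apply Lemma 7 with parameter $4\ell k$. The groups with a common label $\Sigma$ form a *class*.

Let $\pi_j$ be the projection onto the $j$-th factor. The class lies in the constant-size polytope

$$\Pi_\Sigma=\operatorname{conv}\bigcup_{j=1}^{\ell}\pi_j(\overline\Sigma).$$

Suppose $f$ crosses $\Pi_\Sigma$ but no $f\circ\pi_j$ crosses $\Sigma$. Then some $f\circ\pi_j$ is positive throughout $\Sigma$, and some $f\circ\pi_{j'}$ is negative throughout $\Sigma$. Thus $f$ crosses the polytope of every group in the class. It follows that the classes whose polytopes are crossed by $f$ have total size at most

$$\frac N{2k}+\ell\cdot\frac N{4\ell k}=\frac{3N}{4k}.$$

We now make the $J=\mathrm{poly}(k)$ classes contiguous. Compute their sizes by $J$ scans of the labels, and then copy the groups, in order, to their classes. If $J\le\varepsilon m$, one block per class stays in the cache, and copying costs $O((N+U)/B+J)$ I/Os. Otherwise it costs $O(N/B+U)$ I/Os. In that case $B\le m^{1/\gamma}=\mathrm{poly}(k)$, so $U\le\mathrm{poly}(k)\,U/B$.

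It remains to replace each $\Pi_\Sigma$ by simplices. Describe it by $\ell'=O(1)$ inequalities $g\ge0$. Apply Lemma 7 to the points of the class, with unit weights and parameter $2\ell'$. A label that is used and is crossed by none of these $g$ lies inside $\Pi_\Sigma$. Such labels cover at least half of the points, and we make them buckets.

Repeat this on the remaining points, for $\lceil\log 4k\rceil$ rounds in all. The leftover points form one more bucket, with an enclosing simplex chosen as in Lemma 7. Over all classes the leftovers number at most $N/(4k)$, so the result is a $k$-distribution. The rounds shrink geometrically, and cost $O(N+\mathrm{poly}(k))$ time and $O(N/B+\mathrm{poly}(k))$ I/Os in total. ∎

### 3.3 Proof of Theorem 6

Let $k_i=2^{2^i+1}$, so that $k_0=4$, $k_{i-1}^2=2k_i$ and $k_{i-1}\le k_i^{2/3}$. Take $a$ and $c$ from Lemma 8, for polytopes that are intersections of two simplices. Increase $a$, if needed, so that Lemma 7 with $k=4$ gives at most $4^a$ labels. Put

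$$e=5a+c+3,\qquad s_i=\lceil k_i^{e/\beta}\rceil.$$

We run Algorithm 1 with the least $i$ such that $k_i\ge k$. Then $k_i\le k^2$.

**Algorithm 1.** Computing a $k_i$-distribution of $X$.

```
Dist(X, i):
  if i = 0: label X by Lemma 7 with k = 4, group by label, and return
  for each chunk Y of s_i consecutive points (the last may be shorter):
      Dist(Y, i-1)
      for each resulting bucket Z, with simplex σ:
          Dist(Z, i-1)
          make each bucket of Z, with simplex σ', a group
              whose polytope is closure(σ) ∩ closure(σ')
  merge all groups by Lemma 8 with k = k_i
```

**Correctness.** A function crosses the polytope of a group only if it crosses both $\sigma$ and $\sigma'$. Within a chunk $Y$, such groups have total size at most $|Y|/k_{i-1}^2=|Y|/(2k_i)$. So Lemma 8 applies, and it returns at most $k_i^a$ buckets.

**Time.** Each chunk produces at most $k_i^{2a}$ groups and makes at most $1+k_{i-1}^a\le k_i^a$ recursive calls. The inputs of all these calls have total size $2N$. By the choice of $e$, we have $k_i^ak_{i-1}^e\le k_i^e/2$ and $k_i^cU\le\lceil N/s_i\rceil k_i^e$.

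Suppose level $i-1$ takes at most $t_{i-1}N+C_1k_{i-1}^e$ time. Then, for an absolute constant $C$, level $i$ takes at most

$$2t_{i-1}N+CN+\lceil N/s_i\rceil\,(C_1/2+C)\,k_i^e. \tag{1}$$

Choose $C_1\ge2C$. Since $s_i\ge k_i^e$, this is at most $t_iN+C_1k_i^e$ with $t_i=2t_{i-1}+O(1)$. Hence $t_i=O(2^i)=O(\log k_i)$.

**Space.** A call at level $j<i$ has at most $\min\{N,s_{j+1}\}$ points. Its own space is linear in that number, plus $O(k_j^e)$. Only $O(1)$ levels have $s_{j+1}>k_i$, and the other values $s_{j+1}$ sum to $O(k_i)$. The total space is $O(N+k_i^e)$.

**I/Os.** We prove a bound of $q_iN/B+C_2k_i^e$, for a constant $C_2$. If $i=0$, Lemma 7 gives $q_0=O(1)$. If $s_i\le\varepsilon M$, each chunk is processed inside the cache, in a work area that is reused. The chunks and the merge then cost $O(N/B+k_i^e)$, so again $q_i=O(1)$.

If $s_i>\varepsilon M$, then

$$Nk_i^e/s_i\le N/s_i^{1-\beta}=O(N/B).$$

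So (1) holds for I/Os, with $N/B$ in place of $N$ in its first two terms, and gives $q_i=2q_{i-1}+O(1)$. The first level of this kind has $2^i=\Omega(\log M)$. Therefore $q_i=O(1+\log_m k_i)$. ∎

Every simplex returned at any level is determined by $O(1)$ input points. So the algorithm examines coordinates only through signs of bounded-degree polynomials in boundedly many input points.

### 3.4 Classifying and Sampling

**Lemma 9.** *Given $N$ objects and $L\ge2$ tests, one $L$-pass permutes the objects into $\mathrm{poly}(L)$ contiguous classes, on each of which every test is constant.*

*Proof.* Compute an $L^2$-distribution. The tests involve $O(L)$ affine functions, and a bucket crossed by none of them is already a class. The other buckets hold $O(N/L)$ objects. Gather these, and split them by each test in turn. There are always at most $\mathrm{poly}(L)$ classes, so each of the $L$ rounds costs $O(N/L+\mathrm{poly}(L))$ time and $O(N/(LB)+\mathrm{poly}(L))$ I/Os. ∎

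The next lemma provides an intersection-sensitive sample in the sense of [12, 14].

**Lemma 10.** *Let $r\ge2$, and let $S$ be a set of $N\ge r^3$ objects. Fix a symmetric relation that becomes a test when either argument is fixed, and let $K$ be the number of related pairs of distinct objects. One $r$-pass finds $R\subseteq S$, of size $O(r\log r)$, such that:*

1. *every test satisfied by more than $N/r$ objects is satisfied by a member of $R$;*
2. *$R$ has $O(1+Kr^2\log^2r/N^2)$ related pairs.*

*Proof.* Compute a $Cr^3$-distribution, for a large constant $C$. Take one representative from each bucket, weighted by the size of the bucket. Replacing every object by its representative changes the outcome of any test for at most $N/r^3$ objects.

Draw $\rho=O(r\log r)$ representatives independently, in proportion to weight. Among the $\mathrm{poly}(r)$ subsets of representatives selected by tests, consider those of weight at least $N/(2r)$. Let $X$ count those that the draws miss. A suitable constant in $\rho$ gives $\mathbf E X<1/4$.

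Let $Y$ count the related pairs of draws. Replacing one argument of the relation at a time by its representative shows that two draws are related with probability at most $(2K+N)/N^2+2/r^3$. Hence $\mathbf EY=O(1+K\rho^2/N^2)$.

The variable $X+Y/(2\mathbf EY+1)$ has expectation below 1, and its conditional expectations can be computed in $\mathrm{poly}(r)$ time. Fix the draws one at a time, without increasing the conditional expectation. This yields $X=0$ and $Y\le2\mathbf EY+1$, which imply (1) and (2). ∎

## 4 Upper Bound for Three-Dimensional Convex Hull

Let $P\subset\mathbb R^3$ consist of at least four points, no four of them coplanar. Fix a tetrahedron with the origin in its interior. Every direction is represented by a point on one of its four facets, and we treat each facet $\Delta$ separately.

For $S\subseteq P$ and $u\in\Delta$, let $E_S(u)=\min_{p\in S}\langle p,u\rangle$. The points attaining the minimum are the *minimizers* of $S$ at $u$. There are at most three, and all are vertices of the hull of $S$. For $Q\subseteq\Delta$, let $V_S(Q)$ be the set of minimizers over all $u\in Q$.

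**Lemma 11.** *There is a constant $c_1$ such that the following holds for $h\ge2$ and $N=|S|\ge h^{c_1}$. One $h$-pass finds regions $Q_i$ covering $\Delta$, made of $\mathrm{poly}(h)$ closed triangles in total, and determines sets $S_i\subseteq S$ with*

$$V_S(Q_i)\subseteq S_i,\qquad |S_i|\le N/h,\qquad \sum_i|S_i|\le(1+1/h)N.$$

*Each $S_i$ can then be produced in $O(|S_i|+\mathrm{poly}(h))$ time and $O(|S_i|/B+\mathrm{poly}(h))$ I/Os.*

*Proof.* Let $r=Ch^5$ for a large constant $C$, and take $R$ from Lemma 10. The linear pieces of the concave function $E_R$ subdivide $\Delta$. Triangulate this subdivision without new vertices, into $O(r\log r)$ triangles.

Say that $p$ *conflicts* with a closed triangle if $\langle p,u\rangle\le E_R(u)$ at some point $u$ of it. This then also holds at one of its corners. At a corner, at most $N/r$ points satisfy the strict inequality, by Lemma 10(1), and at most three give equality. So a triangle has at most $3(N/r+3)\le 12N/r$ conflicts. Every minimizer of $S$ over a triangle conflicts with it.

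The dual graph of the triangulation is planar and has degree at most three. Apply Fact 2 with $t=\lceil\sqrt r\,\rceil$, which removes $O(r^{3/4}\log r)$ triangles. Each remaining component is a region, and so is each removed triangle. Let $S_i$ consist of the points that conflict with a triangle of $Q_i$. Then $|S_i|\le12tN/r\le N/h$.

The set $\{u:\langle p,u\rangle\le E_R(u)\}$ is convex, so the triangles in conflict with $p$ are connected in the dual graph. If $j$ of them were removed, then $p$ belongs to at most $1+4j$ sets $S_i$. Therefore

$$\sum_i|S_i|\le N+O(r^{3/4}\log r)\cdot\frac Nr\le N+\frac Nh$$

when $C$ is large. Finally, classify $S$ by the conflict tests, using Lemma 9. Each $S_i$ is a union of classes. ∎

**Theorem 12.** *The convex hull of $N$ points in $\mathbb R^3$ can be computed deterministically and cache-obliviously in $O(N\log N)$ time, $O(\mathrm{Sort}(N))$ I/Os and $O(N)$ space. The same holds for the Delaunay triangulation and the Voronoi diagram of $N$ points in the plane.*

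*Proof.* Call $u\in\Delta$ a *normal* of $S$ if it has three minimizers. We store it together with them. A set $S$ has $O(|S|)$ normals, which we compute recursively, using brute force for constant size.

Otherwise let $h=\lfloor|S|^\delta\rfloor$. Choose the constant $\delta$ so that Lemma 11 applies and all $\mathrm{poly}(h)$ terms of the call sum to at most $|S|^\beta$. For each $i$ in turn, produce $S_i$, compute its normals, and use Lemma 9 to keep those in $Q_i$. At every $u\in Q_i$, the sets $S$ and $S_i$ have the same minimizers. So we keep exactly the normals of $S$, and one sort removes duplicates.

The space is linear, because only one child exists at a time. Corollary 4 with $K=0$ gives the bounds. The normals over the four triangles $\Delta$ give all facets of the hull, and sorting their edges gives the adjacencies. The planar structures follow by lifting the points to a paraboloid. ∎

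## 5 Upper Bound for Segment Intersection

Assume that no segment is vertical, no two share more than one point, and no three share a point. A *piece* is a nonempty connected subset of an input segment. It may be open at either end, or be a single point. A subproblem is a set of pieces in which pieces of the same segment are disjoint. Every point of the plane then lies on at most two of its pieces.

**Lemma 13.** *There is a constant $c_2$ such that the following holds for $h\ge 2$ and a subproblem with $N\ge h^{c_2}$ pieces and $K$ intersecting pairs. One $h$-pass determines $\mathrm{poly}(h)$ subproblems $S_i$ such that every intersection occurs in exactly one of them, no new intersections occur, and*

$$|S_i|\le N/h,\qquad\sum_i|S_i|\le(1+1/h)N+O(Kh^5/N).$$

*Each $S_i$ can then be produced in $O(|S_i|+\mathrm{poly}(h))$ time and $O(|S_i|/B+\mathrm{poly}(h))$ I/Os.*

*Proof.* Let $r=Ch^5$, and take $R$ from Lemma 10, with intersection as the relation. Form the trapezoidal map of the closures of the pieces of $R$, inside a box enclosing all pieces. Its *cells* are its vertices, open edges and open trapezoids, where edges are subdivided at every vertex. The cells are convex and partition the box. Their number is

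$$O(r\log r+Kr^2\log^2r/N^2).$$

A piece *cuts* a cell if it meets the cell without containing it. For a fixed cell, this is a test. Each piece of $R$ is a union of cells, so it cuts none. Thus every cell is cut by at most $N/r$ pieces and contained in at most two. It meets at most $3N/r$ pieces.

Join two cells if one lies in the closure of the other. This graph is planar, being part of the barycentric subdivision. Apply Fact 2 with $t=\lceil\sqrt r\,\rceil$. Each remaining component forms a region, and so does each removed cell. Break every piece into maximal subpieces that lie in one region, and let $S_i$ be the subpieces in region $i$. The regions are disjoint, so each intersection survives exactly once.

A piece meets each cell in a connected set, and consecutive cells along it are adjacent in the graph. Each subpiece can be charged to an incidence between its piece and a cell of its region, so $|S_i|\le3tN/r\le N/h$. A piece changes region only on entering or leaving a removed cell. The total number of subpieces is therefore at most

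$$N+\frac{6N}r\cdot O\Big(\frac{r\log r+Kr^2\log^2r/N^2}{r^{1/4}}\Big)\le N+\frac Nh+O\Big(\frac{Kh^5}N\Big).$$

Apply Lemma 9 to the tests "meets $\sigma$" and "meets $\sigma$ to the left of where it meets $\sigma'$", for all cells $\sigma,\sigma'$. All pieces of a class then visit the same sequence of cells. To produce $S_i$, scan each class once for every maximal run of its sequence in region $i$, and clip its pieces to that run. ∎

Each endpoint of a subpiece has the $x$-coordinate of an input endpoint or of an intersection of two input segments. So the description of a piece does not grow during the recursion.

**Theorem 14.** *The $K$ intersections of $N$ segments can be reported deterministically and cache-obliviously in $O(N\log N+K)$ time, $O(\mathrm{Sort}(N)+K/B)$ I/Os and $O(N)$ working space.*

*Proof.* Solve constant-size subproblems by brute force. Otherwise apply Lemma 13 with $h=\lfloor N^\delta\rfloor$, and produce and solve the subproblems one at a time. For small $\delta$ and large $N$, the $\mathrm{poly}(h)$ terms sum to at most $N^\beta$, and the term $O(Kh^5/N)$ is at most $K/\sqrt N$. Corollary 4 applies. ∎

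**Theorem 15.** *In the EM model, the intersections can be reported deterministically in $O(\mathrm{Sort}(N)+K/B)$ I/Os whenever $M/B$ exceeds a sufficiently large constant. No tall cache is needed.*

*Proof.* We first replace Theorem 6. Let $\kappa=\min\{k,\max\{2,\lfloor m^{\delta'}\rfloor\}\}$ for a small constant $\delta'$, and compute a $\kappa$-distribution by Algorithm 1 with $\beta=1/2$. Either only level 0 is used, or every chunk size is at most $\varepsilon M$ and every merge has at most $\varepsilon m$ classes. So neither use of the tall cache arises, and the cost is $O(n+\mathrm{poly}(\kappa))$.

Repeat this inside the buckets, for $\lceil\log_\kappa k\rceil$ levels in all. This gives $\mathrm{poly}(k)$ buckets in $O(\mathrm{Distr}(N,k)+\mathrm{poly}(k))$ I/Os. Call a final bucket crossed by $f$ if its simplex and those of all its ancestors are crossed. Crossed buckets hold at most $N/k$ points, and $f$ has constant sign on every other bucket. Lemmas 9 and 10 use nothing more.

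Now solve subproblems with $N_v\le\varepsilon M$ in the cache. Split the others with $h=\lfloor(N_v/B)^\delta\rfloor$, so that the $\mathrm{poly}(h)$ terms are $O(N_v/B)$. Lemma 3 applies with $x_v=N_v/B$ and with $K_v/B$ in place of $K_v$. An internal call costs $O(x_v\log_m x_v+y_v)$ I/Os, and these costs sum to $O(\mathrm{Sort}(N)+K/B)$. ∎

## 6 Output-Sensitive Upper Bound for Three-Dimensional Convex Hull

We return to the setting of Section 4. Let $N=|P|$, and let $H$ be the number of hull vertices. Fix an integer seed $s\ge1$ and put $h_0=\max\{4,s\}$.

For each of the four triangles $\Delta$, we call $\mathrm{Hull}(P,\Delta)$ with a global set $F$, initially empty. This set holds the hull vertices found so far. A call $\mathrm{Hull}(S,Q)$ requires $V_P(Q)\subseteq S$ and ends with $V_P(Q)\subseteq F$.

**Algorithm 2.** Finding the hull vertices over a region $Q$.

```
Hull(S, Q):
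  h ← the first of h0, h0^2, h0^4, ... that is at least |F|
  if h > N^δ: abandon all calls and apply Theorem 12 to P
  probe (S, Q) by Lemma 16; if the probe succeeds, return
  split S by Lemma 11 with parameter h^2
  for each i: Hull(S_i, Q ∩ Q_i)
```

We call $h$ the *label* of the call. A call whose probe fails is *internal*. A failure will imply $|F|>h$, so every later call has label at least $h^2$.

In particular, the ancestors of a call have labels at most $h^{1/2},h^{1/4},\dots$. Its region $Q$ is an intersection of one region from each ancestor. We can therefore store $Q$ as a union of $\mathrm{poly}(h)$ convex polygons, possibly degenerate, each with at most $\mathrm{poly}(h)$ sides.

The probe is a form of gift wrapping with fast extreme-point queries, as in Chan's algorithm [8].

**Lemma 16.** *One $h$-pass on $S$ adds points of $V_P(Q)$ to $F$ and then either succeeds, with $V_P(Q)\subseteq F$, or fails, having added more than $h$ new points. It never fails if $|S|<h^{2c_1}$.*

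*Proof.* Work in rounds. In each round, overlay the polygons of $Q$ with the linear pieces of $E_F$. If $F$ is empty, use the polygons alone. At every vertex $u$ of the overlay, find the minimizers of $S$ and add them to $F$. They are also the minimizers of $P$, because $V_P(Q)\subseteq S$.

Succeed if a round adds nothing. Fail once $h+1$ points have been added, unless $|S|<h^{2c_1}$. In either case the number of queries $u$ is at most some $k=\mathrm{poly}(h)$.

Suppose a round adds nothing. Consider a convex cell of the overlay, on which $E_F=\langle p_0,\cdot\rangle$. For any $p\in P$, the affine function $\langle p-p_0,\cdot\rangle$ is nonnegative at the vertices of the cell, and hence throughout it. If $p$ is a minimizer somewhere in the cell, this function vanishes there, and so it also vanishes at a vertex. Then $p\in F$. This proves $V_P(Q)\subseteq F$.

To answer the queries, first compute a $k$-distribution of $S$ and choose one representative per bucket. Given $u$, let $z$ be the least value of $\langle p,u\rangle$ among the representatives. On an uncrossed bucket, the function $\langle\cdot,u\rangle-z$ is either positive throughout or zero throughout. At most three points give zero. So all minimizers lie in buckets of total size at most $|S|/k+3$, which we scan. All queries together take $O(|S|+\mathrm{poly}(h))$ time and $O(|S|/B+\mathrm{poly}(h))$ I/Os. ∎

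The children of a call satisfy the requirement $V_P(Q\cap Q_i)\subseteq S_i$, and their regions cover $Q$. So Algorithm 2 is correct. Write $N_v$ and $h_v$ for the input size and label of a call $v$. The analysis rests on the next lemma, which is proved in Section 6.1.

**Lemma 17.** *For every $X$, the internal calls with labels below $X$ have total size at most $2N(1+\alpha_s(X))$.*

**Theorem 18.** *For every integer $s\ge1$, the convex hull of $N$ points in $\mathbb R^3$ can be computed deterministically and cache-obliviously in $O(N\log sH)$ time and*

$$O\big(\mathrm{Distr}(N,sH)+n\,\alpha_s(\min\{H,m\})\big)$$

*I/Os, where $H$ is the number of hull vertices.*

*Proof.* Run Algorithm 2 on the four triangles, and apply Theorem 12 to the $H$ vertices found. Every label is at most $\max\{h_0,H^2\}$. So if the calls are abandoned, then $\log N=O(\log sH)$, and Theorem 12 is within the claimed bounds.

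Let $h^*\le N^\delta$ be the largest label used for a probe. There are $O(\log\log h^*)$ internal calls, each with $\mathrm{poly}(h^*)$ children. For small $\delta$, all additive polynomial terms therefore sum to $O(N^\beta)$. This is $O(n)$ unless the whole computation, which uses linear space, fits in the cache. Apart from these terms, a call costs $O(N_v\log h_v)$ time and $O(\mathrm{Distr}(N_v,h_v))$ I/Os.

We claim that the calls with any one label have total size $O(N)$. They are consecutive in preorder, and only the last can be internal. So each of them is the root or a child of a proper ancestor of the first. The sizes of those ancestors decrease geometrically, and the children of a call $v$ have total size at most $2N_v$. This proves the claim.

The logarithms of successive labels at least double. Thus the time is $O(N\log h^*)$, and the calls with $h_v\ge m$ cost $O(\mathrm{Distr}(N,h^*))$ I/Os in total.

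Every other call costs $O(N_v/B)$ I/Os. It is the root or a child of an internal call with label below $m$. All internal calls have labels below $H$. Lemma 17 with $X=\min\{H,m\}$ completes the proof. ∎

**Optimality.** Afshani, Brodal and Sitchinava [1] consider deterministic planar hull algorithms that evaluate signs of bounded-degree polynomials in boundedly many input points. They prove that $O(NA_j(H))$ such evaluations force

$$\Omega\big(n(\alpha_1(\min\{H,\sqrt{N/M}\})-j)\big)$$

I/Os. This bound passes to three dimensions: add apexes above and below an interior point of the planar hull, and perturb symbolically. Algorithm 2 uses only predicates of this kind. So for $s=1$ and $H\le\sqrt{N/M}$, the $\alpha$ term of Theorem 18 is optimal up to a constant factor among time-optimal algorithms in that model.

### 6.1 Proof of Lemma 17

The internal calls with labels below $X$ form a tree, in which each label is at least the square of the preceding one in preorder. Let $\mu(v)$ be the largest label in the subtree of $v$. Define the *rank* of $v$ as the least $i$ with $\mu(v)\le A_i(h_v)$. The root has rank at most $\alpha_s(X)$, and ranks do not increase from parent to child. A node of rank 0 is a leaf.

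Let $v$ have rank $i\ge1$, and let $w_1,\dots,w_t$ be its children of rank $i$, in order. We show that $t\le h_v$.

- If $i=1$, repeated squaring gives $2^{2^t}\le\mu(v)\le2^{h_v}$, so $t\le h_v$.
- If $i\ge2$, then $\mu(w_j)>A_{i-1}(h_{w_j})$ and $h_{w_{j+1}}>\mu(w_j)$. Hence $\mu(v)>A_{i-1}^{(t)}(h_v)$. Since $\mu(v)\le A_{i-1}^{(h_v+1)}(h_v)$, again $t\le h_v$.

Each child has size at most $N_v/h_v^2$. So the children with the same rank as $v$ have total size at most $N_v/4$.

Next, any antichain in the subtree of $v$ has total size at most $(1+2/h_v)N_v$. This follows by induction, since children have labels at least $h_v^2$, and $(1+1/h^2)(1+2/h^2)\le1+2/h$ for $h\ge4$.

The topmost nodes of any one rank form an antichain, so they have total size at most $3N/2$. All nodes of that rank therefore have total size at most $\frac32N(1+\frac14+\frac1{16}+\cdots)=2N$. There are at most $1+\alpha_s(X)$ ranks. ∎

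## 7 Randomized Algorithm

The random reversal used in the plane by [1] also works here. Run Algorithm 2 with $s=1$. After each split, toss a fair coin to decide whether to visit the children in forward or reverse order.

**Theorem 19.** *The convex hull of $N$ points in $\mathbb R^3$ can be computed cache-obliviously in $O(N\log H)$ worst-case time and $O(\mathrm{Distr}(N,H))$ expected I/Os.*

*Proof.* The proof of Theorem 18 holds for any order of the children. It therefore suffices to replace Lemma 17, by showing that the internal calls have expected total size $O(N)$.

Condition on everything that happens before the coin of an internal call $v$ is tossed. This fixes its children $w$ and their regions $Q_w$. Choose a child $w^*$ that maximizes $|V_P(Q_{w^*})|$. If $w$ is visited after $w^*$, then at the start of $w$,

$$h_w\ge|F|\ge|V_P(Q_{w^*})|\ge|V_P(Q_w)|.$$

The probe of $w$ cannot add more than $h_w$ points, so it succeeds. Thus each child other than $w^*$ is internal with probability at most $1/2$. The internal children of $v$ have expected total size at most

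$$\frac{N_v}{h_v^2}+\frac12\Big(1+\frac1{h_v^2}\Big)N_v\le\frac{19}{32}N_v.$$

Summing over the depths of the recursion gives $O(N)$. ∎
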